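\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\sm}{\mathrm{sm}}

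\begin{document}

\title[Intrinsic mirror symmetry over the reals]
{Intrinsic mirror symmetry over the reals: the positive real cycle
beyond toric models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Garrel, Ruddat and Siebert derived Takahashi's log mirror symmetry from an
integral over the positive real locus of an intrinsic mirror. The mirror
symmetric Gamma conjectures concern the same cycle. Its known constructions
need explicit equations or some toric structure, and from dimension three on a
log Calabi--Yau pair need not have a toric model.

We construct this cycle for every projective manifold with a log canonical
anticanonical divisor that is maximally degenerate and supports an ample
divisor. We prove that the infinitely many inequalities $\vartheta_p>0$ cut out
the closure of one connected component of the smooth real locus of the mirror.
This cycle has an enumerative parametrization by the tropical base, given by
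the gradient of the exponential growth rate of curve counts. When the mirror is
smooth along the cycle, the cycle is a Lefschetz thimble, and its period solves
every linear differential equation satisfied by the generating function of
rational curves through a point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


\section{The positive real cycle is built into intrinsic mirror symmetry}

\subsection{Cycles on intrinsic mirrors}
The intrinsic mirror construction \cite{GHK,GS19,GS22,KY,KWY} attaches to a log
Calabi--Yau pair $(Y,D)$ an affine variety $X$ with a volume form $\Omega$. The
coordinate ring of $X$ has a basis of theta functions $\vartheta_p$, indexed by
the integral points of a cone complex $B$. The structure constants count curves
in $Y$.

To pass from this ring to period integrals one needs cycles. The SYZ picture of
$X$ as a torus fibration over $B$ suggests two of them, a fiber and a section
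\[
\sigma: B\longrightarrow X .
\]
The fiber is visible in the ring, since integration over it extracts the
coefficient of $\vartheta_0$. The section is expected to be a \emph{positive
real locus}. Van Garrel, Ruddat and Siebert \cite{vGRS} integrated over this
locus to prove Takahashi's conjecture \cite{Ta} for $(\PP^2,E)$, and van Garrel
and Siebert \cite{vGS} used it to recover the closed invariants of
$K_{\PP^2}$. In general its period is conjectured to be the $J$-function paired
with the Gamma class \cite{AGIS,Ir}.

All of this presupposes that the cycle exists. It has been obtained from
explicit equations, from an atlas of tori \cite{FG}, from a toric model
\cite[\S4.2]{vGRS}, or from a toric degeneration \cite{Ar}. A general pair has no
toric model. For example, a smooth quartic threefold can have a maximally
degenerate hyperplane section \cite{Ka}. There remains an obvious candidate,
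\[
P=\big\{x\in X(\RR)\,\big|\,\vartheta_p(x)>0\text{ for all }p\in B(\ZZ)\big\}.
\]
But a set cut out by infinitely many inequalities has no reason to be
semialgebraic or free of boundary. Positivity of the structure constants is not
enough. The ring $\RR[z+z^{-1}]$ with the basis $1$, $z^k+z^{-k}$ has
non-negative structure constants, and its positive locus is the half-line
$[2,\infty)$.

We show that for intrinsic mirrors $P$ is a cycle, and we write down the section
$\sigma$ in terms of curve counts. The volume form is what separates mirrors
from the example just given.

For toric $Y$ our section is the inverse of the logarithmic gradient of the
Hori--Vafa potential, and $\sigma(0)$ is Galkin's conifold point \cite{Ga}. The
growth of quantum periods was related to that point in \cite{GHIKLS}. Our method
treats multiplication by a theta function as a random walk on $B(\ZZ)$. It
borrows from the description of Martin boundaries by Ney and Spitzer \cite{NS},
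from Kingman's use of H\"older's inequality \cite{Ki}, and from Strassen's
duality for asymptotic spectra \cite{St}.

\subsection{Outline and main results}
The argument has the following steps.

\subsubsection*{The mirror and its trace (\S\ref{sec:mirror})}
We use the mirror algebra of Keel, White and Yu \cite{KWY} at a positive real
parameter. The theta functions $\vartheta_i$ of the rays of $B$, $i\in I$, embed
$X$ into $\AA^I$. We write $[\vartheta_r]f$ for the coefficient of
$\vartheta_r$ in $f$, and $\Tr f=[\vartheta_0]f$. A Frobenius splitting defined
by $\Omega$ shows that $X$ is normal. It also gives a Harnack inequality
comparing neighboring theta functions.

\subsubsection*{The section as a Legendre transform (\S\ref{sec:legendre})}
A \emph{potential} is a finite sum $W=\sum_p a_p\vartheta_p$ with all
$a_p\ge0$, in which each $\vartheta_i$ has a coefficient $a_i>0$. A point
$x\in P$ has a length function
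$\ell(x,v)=\lim_k\frac1k\log\vartheta_{kv}(x)$ on $B$. We define $\sigma(v)$ by
minimizing $W-\ell(\,\cdot\,,v)$ over $P$. The Harnack inequality makes $\sigma$
continuous across the singularities of $B$.

\subsubsection*{Absence of boundary (\S\ref{sec:cycle})}
A degree computation near the large complex structure limit shows that $P$
contains a whole component of $X^\sm(\RR)$. Broken lines then give injective
real analytic charts that join a dense set of points of $P$ to this component.

\subsubsection*{Integration over the cycle (\S\ref{sec:period})}
We show that $\Tr(fe^{kW})$ concentrates at $\sigma(0)$ to all orders as
$k\to\infty$. Integration by parts then compares the trace with the integral
over $P$.

\subsubsection*{Main results}
Let $Y_0$ be a projective manifold of dimension $n\ge2$. Let $D_0$ be a log
canonical anticanonical divisor that is maximally degenerate and is the support
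of an ample divisor. Let $X$ be the mirror of $(Y_0,D_0)$ at any positive real
parameter, and let $W$ be a potential.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item
The set $P$ is the closure of one connected component of $X^\sm(\RR)$. It is a
semialgebraic Borel--Moore $n$-cycle on which $\Omega$ is locally integrable.
\item
For rational $v\in B$ the limit
\begin{equation}
\label{eq:entropy}
\Psi(v)=\lim_{k\to\infty}\frac1k\log\,[\vartheta_{kv}]\,e^{kW},
\qquad kv\in B(\ZZ),
\end{equation}
exists. It extends continuously to $B$ and is differentiable in the $a_i$. The
map
\begin{equation}
\label{eq:sigma}
\sigma: B\longrightarrow\RR^I,\qquad
v\longmapsto\Big(\frac{\partial\Psi(v)}{\partial a_i}\Big)_{i\in I},
\end{equation}
is a proper continuous surjection of degree one onto $P$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:period}
Assume that $X$ is smooth along $P$. Then $P$ is diffeomorphic to $\RR^n$, and
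$W|_P$ is proper with a single critical point, a non-degenerate minimum. Every
operator in $\CC[k]\langle\partial_k\rangle$ that annihilates the curve counting
function $G(k)=\Tr e^{kW}$ also annihilates the period
\[
\Pi(k)=\int_P e^{kW}\,\Omega,\qquad k<0 .
\]
\end{theorem}

In \S\ref{subsec:fano} we apply this to Fano manifolds with normal crossings
boundary.

\begin{remark}
We do not prove the Gamma conjecture: the cohomology class that represents
$\Pi$ in Corollary~\ref{cor:fano} is not identified. We also do not claim that
$\sigma$ is injective, and we treat pairs rather than degenerations of pairs.
Theorem~\ref{thm:main} needs no smoothness assumption on $X$.
\end{remark}


\section{The intrinsic mirror and its trace}
\label{sec:mirror}

\subsection{Starting point: A maximal log Calabi--Yau pair}
Let $Y_0$ be a smooth complex projective variety and $D_0\in|-K_{Y_0}|$ a
divisor with $(Y_0,D_0)$ log canonical. We assume that $D_0$ is the support of an
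effective ample divisor, so that $U=Y_0\setminus D_0$ is affine. Blowing up
centers in the boundary gives a compactification $Y$ of $U$ whose boundary $D$
has simple normal crossings and connected intersections of components. There is
a very ample effective divisor $H=\sum h_iD_i$ with support $D$.

A component $D_i$ is \emph{essential} if the volume form of $U$ has a pole along
it. Let $I$ index the essential components. Let $B\subset\RR^I$ be the union of
the orthants $\sum_{i\in J}\RR_{\ge0}e_i$ with $\bigcap_{i\in J}D_i\ne\emptyset$.
\emph{Maximal degeneracy} means $\dim B=n$. In this case $Y_0$ is rationally
connected, and $B$ is an orientable pseudomanifold that is connected in
codimension one \cite{KX}. We fix an orientation.

For a real divisor $F=\sum F_iD_i$ supported on $D$ and $m\in\RR^I$ put
$F(m)=\sum_{i\in I}F_im_i$. We call $|p|=H(p)$ the degree of $p\in B$, and we
write $\|m\|=\sum|m_i|$. For a curve class $A$ put
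$\delta(A)=(D_i\cdot A)_{i\in I}$. All curve classes in the formulas below are
effective and have intersection number zero with the inessential components.
Hence $F\cdot A=F(\delta(A))$. Only finitely many classes have bounded
$H$-degree.

\subsection{Theta functions}
\label{subsec:theta}
The mirror algebra of \cite{KWY} is a commutative $\ZZ[\NE(Y)]$-algebra with
basis $\vartheta_p$, $p\in B(\ZZ)$, and $\vartheta_0=1$. Fix a real divisor class
$\omega$ on $Y$. Let $R$ be the $\RR$-algebra obtained by substituting
$t^A=e^{-\omega\cdot A}$, and let $X=\Spec R$. We use the construction only
through the following four properties. For (M1) and (M2) see \cite{KWY}, for
(M3) see \cite[\S18]{KWY} and \cite[\S3]{GHS}, and for (M4) see \cite{KWY} and
\cite[\S4]{GHS}.

\medskip
\noindent\textbf{(M1)} \emph{Structure constants.}
We have $\vartheta_p\vartheta_q=\sum_{r,A}N^A_{pqr}t^A\vartheta_r$ with
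$N^A_{pqr}\in\NN$, and $\delta(A)=p+q-r$ in each non-zero term. The part with
$A=0$ is $\vartheta_{p+q}$ if $p,q$ lie in a common cone, and is zero otherwise.

\medskip
\noindent\textbf{(M2)} \emph{The trace counts curves.}
Let $j\ge2$ and $p_1,\ldots,p_j\neq0$. Take general points $z_1,\ldots,z_j\in\AA^1$
and $y\in U$. The coefficient of $t^A\vartheta_0$ in
$\vartheta_{p_1}\cdots\vartheta_{p_j}$ is the number of maps $\PP^1\to Y$ of class
$A$ that send $\infty$ to $y$ and meet $D$ exactly at the $z_\alpha$, with contact
orders $p_\alpha$.

\medskip
\noindent\textbf{(M3)} \emph{Broken lines.}
Let $\tau$ be a maximal cone with lattice $\Lambda\subset\ZZ^I$. Let $v\in\tau$
be \emph{general}, that is, on no rational hyperplane of $\Lambda_\RR$. There is
a ring homomorphism $\Theta_v$ to formal series with exponents in $\Lambda$,
\[
\Theta_v(\vartheta_p)=\sum_A n_{v,p}(A)\,t^Az^{p-\delta(A)},\qquad
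n_{v,p}(A)\in\NN .
\]
The term with $A=0$ is $z^p$ if $p\in\tau$, and is zero otherwise. Given $f$ and
$r\in\tau\cap\Lambda$,
\begin{equation}
\label{eq:extract}
[\vartheta_r]f=[z^r]\,\Theta_v(f)\quad\text{for all general $v\in\tau$ close to $r$.}
\end{equation}
The numbers $n_{v,p}(A)$ count broken lines with weights. These are piecewise
linear paths in $B$ that come from infinity with velocity $-p$ and end at $v$.
Each segment has velocity $-(p-\delta(A'))$ for a class $A'$ with
$H\cdot A'\le H\cdot A$. The velocity changes only at transverse crossings of
walls, among which we count the codimension one cones of $B$. Walls are
rational cones of codimension one, and finitely many suffice in bounded degree.
So each $n_{v,p}(A)$ is constant on a conical neighborhood of $v$, and
$\Tr f=[z^0]\Theta_v(f)$ for every general $v$.

\medskip
\noindent\textbf{(M4)} \emph{The volume form.}
The scheme $X$ is Gorenstein. Its dualizing sheaf has a generator $\Omega$ with
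$\Theta_v^*\Omega=\dlog z_1\wedge\dots\wedge\dlog z_n$ for every general $v$ and
every oriented basis of $\Lambda$.

\medskip
Define the Jacobian bracket $\{f_1,\ldots,f_n\}\in R$ by
$df_1\wedge\dots\wedge df_n=\{f_1,\ldots,f_n\}\,\Omega$. By (M4),
\begin{equation}
\label{eq:bracket}
\Theta_v\{f_1,\ldots,f_n\}
=\det\big(z_\alpha\partial_{z_\alpha}\Theta_v(f_\beta)\big).
\end{equation}
Such a determinant has no constant term, so brackets have trace zero.

Let $R_+$ be the set of non-negative combinations of theta functions. Write
$f\succeq g$ if $f-g\in R_+$, and put $\vartheta_i=\vartheta_{e_i}$. By (M1),
\begin{equation}
\label{eq:super}
\vartheta_p\vartheta_q\succeq\vartheta_{p+q}\quad(p,q\text{ in a common cone}),
\qquad\prod_i\vartheta_i^{p_i}\succeq\vartheta_p .
\end{equation}
In both cases the difference has lower degree. Thus the $\vartheta_i$ generate
$R$, and we write $x_i=\vartheta_i(x)$ for the coordinates of
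$x\in X\subset\AA^I$.

For $t\ne0$ let $X_t$ be the image of $X$ under the rescaling
$y_i=t^{h_i}x_i$. The $X_t$ are the fibers of the flat family
\[
\shX=\Spec\bigoplus_p\RR[t]\cdot t^{|p|}\vartheta_p\longrightarrow\AA^1 .
\]
Its central fiber $X_0$ is the reduced union of the coordinate subspaces spanned
by the cones of $B$. The non-negative real part of $X_0$ is $B$ itself.

\subsection{Closed curves}

\begin{lemma}
\label{lem:closed}
\begin{enumerate}
\item For each $p\in B(\ZZ)$ there is a monomial $g_p$ in the $\vartheta_i$ with
$\Tr(\vartheta_pg_p)>0$.
\item There is a constant $C$ with
$\Tr(\vartheta_{i_1}\cdots\vartheta_{i_j})\le C^j$ for all $i_1,\ldots,i_j\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Y$ into $\PP^N$ so that the first coordinate cuts out $H$. Fix $d$ and a
general point $y=(1,y_1,\ldots,y_N)\in U$. Let $Z$ be the affine variety of tuples
$(f_0,\ldots,f_N)$ of polynomials in $z$ that have leading term $yz^d$ and satisfy
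the homogeneous equations of $Y$. Common zeros are allowed. We claim that
\[
\Phi: Z\longrightarrow\AA^d,\qquad (f_0,\ldots,f_N)\longmapsto f_0,
\]
is finite. It is a homogeneous map of cones if the coefficients of $z^\alpha$ are
given weight $d-\alpha$. So it suffices to show that $\Phi^{-1}(z^d)$ is one
point. A point of this fiber defines a morphism $\PP^1\setminus\{0\}\to U$ through
$y$ of degree at most $d$. Since $U$ carries a logarithmic volume form, it is not
covered by affine lines. The morphism is therefore constant, and the tuple is
$yz^d$.

(2) The maps counted in (M2) all lie in one fiber of $\Phi$, with $d=O(j)$. This
finite set is defined by equations of bounded degree in $O(j)$ variables.
B\'ezout's theorem bounds its size exponentially in $j$. The weights
$e^{-\omega\cdot A}$ also grow at most exponentially.

(1) Assume $p\ne0$. Choose an arc in $Y$ with contact order $p$. A sufficiently
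high jet of its image in $Y_0$ determines this contact order. As $Y_0$ is smooth
and rationally connected, there is a map $f:\PP^1\to Y_0$ with this jet at $0$ that
remains very free when the jet is fixed \cite[IV.3.10]{Ko}. After a general
deformation, $y=f(\infty)$ is general, and away from $0$ the curve avoids the
blow-up centers and meets $D_0$ transversally in $j\ge2$ points.

Lift $f$ to $Y$. It misses the inessential divisors, so its anticanonical degree
is $j+\|p\|$. The deformations of $f$ that preserve $f(\infty)=y$ and the contact
order at $0$ thus form a space of dimension at least $j$. The positions of the
$j$ transverse points determine the image under $\Phi$. Since $\Phi$ is finite,
these positions can be made general. Now apply (M2).
\end{proof}

\subsection{Frobenius splitting and a Harnack inequality}
When $U$ contains a torus, non-degeneracy of the trace is part of the Frobenius
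structure theorem of Keel and Yu \cite{KY}. We need it in our setting as a tool.
The good behavior of theta functions under the Frobenius map was studied by
Mandel \cite{Ma21}.

\begin{lemma}
\label{lem:frobenius}
The variety $X$ is normal with rational singularities. If $f\in R$ and
$\Tr(fR)=0$, then $f=0$.
\end{lemma}

\begin{proof}
For a maximal cone $\tau$ let $e_\tau$ be the sum of its generators. Put
$d_0=\max_\tau|e_\tau|$. Choose a finitely generated subring $S\subset\RR$ that
contains the numbers $e^{\pm\omega\cdot A}$, and over which $X$ is Gorenstein with
dualizing sheaf generated by $\Omega$. Arrange that $\Tr(\vartheta_rg_r)$ is a unit
in $S$ for all $|r|\le d_0$. Let $\FF$ be the residue field at a maximal ideal of
$S$, let $\kappa$ be its characteristic, and let $R_\FF$ be the reduction of $R$.
This ring is reduced because it degenerates to $X_0$.

The trace of the Frobenius map on the dualizing sheaf gives an additive map
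$\phi:R_\FF\to R_\FF$ with $\phi(fg^\kappa)=\phi(f)g$. At the generic points,
$f\Omega\mapsto\phi(f)\Omega$ is the Cartier operator. It commutes with $\Theta_v$,
because the series $\Theta_v(\vartheta_i)$ with $e_i\in\tau$ have non-zero Jacobian.
On series it sends $az^m$ to $a^{1/\kappa}z^{m/\kappa}$, which is read as zero
unless $\kappa$ divides $m$. Hence \eqref{eq:extract} gives
\begin{equation}
\label{eq:phi}
\phi\Big(\sum_pa_p\vartheta_p\Big)=\sum_pa_{\kappa p}^{1/\kappa}\,\vartheta_p .
\end{equation}

We claim that a non-zero ideal $J$ with $\phi(J)\subseteq J$ is the unit ideal.
Among all theta functions occurring in elements of $J$, choose $\vartheta_r$ of
least degree. Say it occurs in $f\in J$. Let $Q=\kappa^e$ be large and put
\[
g=\phi^e\big(f\,\vartheta_{(Q-1)r}\big)\in J .
\]
Suppose $\vartheta_{r'}$ occurs in $g$. Then $Q(r'-r)=p-r-\delta(A)$ for some $p$
occurring in $f$ and some class $A$. Since $|r'|\ge|r|$, we get
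$H\cdot A\le|p|$. So $Q(r'-r)$ is bounded independently of $Q$, which forces
$r'=r$. Thus $g$ is a multiple of $\vartheta_r$.

We check that $g\neq0$. This is clear for $r=0$. Otherwise consider a broken line
of bounded degree with initial velocity $-(Q-1)r$ and endpoint near $r$. All its
velocities are $-(Q-1)r+O(1)$. For large $Q$ it therefore stays in a narrow cone
about $r$, where all relevant walls contain $r$. Its first segment is parallel
to these walls and cannot cross them, so the line is straight. Applying
\eqref{eq:extract} twice, we obtain
\[
[\vartheta_{Qr}]\big(f\,\vartheta_{(Q-1)r}\big)=[z^r]\Theta_v(f)
=[\vartheta_r]f\ne0 .
\]
Hence $\vartheta_r\in J$.

Take a maximal cone $\tau\ni r$. The element
$\phi^e(\vartheta_r\vartheta_{Qe_\tau-r})\in J$ contains $\vartheta_{e_\tau}$ with
coefficient $1$. By minimality $|r|\le d_0$. For large $e$, the element
$\phi^e(\vartheta_rg_r)\in J$ is then the non-zero constant
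$\Tr(\vartheta_rg_r)^{1/Q}$. This proves the claim.

The test ideal of $R_\FF$ is non-zero and $\phi$-stable, so $R_\FF$ is strongly
$F$-regular \cite{ST}. As this holds at all closed points of $\Spec S$, the variety
$X$ is normal with rational singularities \cite{Sm}.

By \eqref{eq:phi} we have $\Tr(\phi(f)g)=\Tr(fg^\kappa)^{1/\kappa}$. The radical of
the trace pairing on $R_\FF$ is therefore $\phi$-stable. It does not contain $1$,
so it vanishes. Given a non-zero $f\in R$, enlarge $S$ so that $f$ is defined over
$S$ and has non-zero reduction. Then $\Tr(fR)\ne0$.
\end{proof}

By \eqref{eq:super}, multiplication by $\vartheta_i$ moves one step outward in
$B(\ZZ)$. The next statement says that such a step can be undone at a cost that
does not depend on where it is taken.

\begin{proposition}
\label{prop:harnack}
There is $g\in R_+$ such that $g\,\vartheta_{r+e_i}\succeq\vartheta_r$ whenever
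$r\in B(\ZZ)$ and $e_i$ lie in a common cone.
\end{proposition}

\begin{proof}
Let $p_1,\ldots,p_n$ generate one maximal cone. The bracket
$\{\vartheta_{p_1},\ldots,\vartheta_{p_n}\}$ is non-zero by \eqref{eq:bracket}.
Lemma~\ref{lem:frobenius} provides $p_0$ with
\[
\Tr\big(\vartheta_{p_0}\{\vartheta_{p_1},\ldots,\vartheta_{p_n}\}\big)\ne0 .
\]
Compute this trace at any general point $v$ of any maximal cone $\tau$. We find
exponents $m_\alpha$ of $\Theta_v(\vartheta_{p_\alpha})$ with
\[
m_0+\dots+m_n=0,\qquad\det(m_1,\ldots,m_n)\ne0 .
\]
The corresponding curve classes have total degree $\sum|p_\alpha|$. Hence the
$m_\alpha$ lie in a finite set independent of $v$, and their coefficients are
bounded below.

The monoid generated by the $m_\alpha$ is a subgroup of finite index $N$ in
$\Lambda$. For $e_i\in\tau$, the identity $-e_i=-Ne_i+(N-1)e_i$ then writes $-e_i$
as a sum of boundedly many vectors $m_\alpha$ and $e_i$. In view of
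\eqref{eq:super}, the element $g=C(1+\sum\vartheta_i)^C$ with a large integer $C$
satisfies $[z^{-e_i}]\Theta_v(g)\ge1$ for all general $v\in\tau$ and all
$\tau\ni e_i$. For $v$ near $r$ we conclude
\[
[\vartheta_r]\big(g\,\vartheta_{r+e_i}\big)
=[z^r]\big(\Theta_v(g)\,\Theta_v(\vartheta_{r+e_i})\big)
\ge[z^{-e_i}]\Theta_v(g)\ge1 .\qedhere
\]
\end{proof}


\section{The section as a Legendre transform of curve counts}
\label{sec:legendre}

\subsection{Positive points}
If all $\vartheta_p(x)\ge0$, then
$\vartheta_p(x)g_p(x)\ge\Tr(\vartheta_pg_p)>0$. So $P$ is also defined by the weak
inequalities and is closed in $\RR^I$. Every potential is proper on $P$.

Points of $P$ are produced by a Perron--Frobenius argument. For a linear
functional $\lambda$ on $R$, call $h\in R$ \emph{$\lambda$-positive} if
$\lambda(hf)\ge0$ for all $f\in R_+$.

\begin{lemma}
\label{lem:perron}
Assume $\lambda(1)>0$. Assume also that $1$ and all $c-\vartheta_i$ are
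$\lambda$-positive, for some constant $c$. Then there is $x\in P$ with $h(x)\ge0$
for every $\lambda$-positive $h$.
\end{lemma}

\begin{proof}
Let $K$ be the set of functionals $\lambda'$ with $\lambda'(1)=1$ for which all
$\lambda$-positive elements are $\lambda'$-positive. It is non-empty and convex. It
is compact for pointwise convergence, since \eqref{eq:super} gives
$0\le\lambda'(\vartheta_p)\le c^{\|p\|}$. The continuous map
\[
\lambda'\longmapsto
\lambda'\big((1+\vartheta_i)\,\cdot\,\big)\big/\lambda'(1+\vartheta_i)
\]
preserves $K$. By the Schauder--Tychonoff theorem it has a fixed point $\lambda'$.
Then $\pm(\vartheta_i-\lambda'(\vartheta_i))$ are $\lambda'$-positive. Replace
$\lambda$ by $\lambda'$ and repeat for the other $i$. As the $\vartheta_i$ generate
$R$, the final functional is a ring homomorphism.
\end{proof}

In particular $P\neq\emptyset$. Indeed, put $V=\sum\vartheta_i$. For large $c$ the
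series $\lambda(f)=\sum_j\Tr(fV^j)c^{-j}$ converges by Lemma~\ref{lem:closed}(2),
and $1$ and $c-V$ are $\lambda$-positive.

\subsection{Lengths and convexity}
Let $x\in P$. By \eqref{eq:super}, the function $r\mapsto\log\vartheta_r(x)$ is
subadditive on each cone. Together with Proposition~\ref{prop:harnack} this gives
\begin{equation}
\label{eq:lipschitz}
\big|\log\vartheta_r(x)-\log\vartheta_{r'}(x)\big|
\le C\log(2+\|x\|)\cdot\|r-r'\|
\end{equation}
for $r,r'$ in a common cone. Therefore
\[
\ell(x,r)=\lim_{k\to\infty}\frac1k\log\vartheta_{kr}(x)
=\inf_k\frac1k\log\vartheta_{kr}(x)
\]
extends to a homogeneous function on $B$. On each cone it is convex and has the
Lipschitz constant of \eqref{eq:lipschitz}. It is upper semicontinuous on
$P\times B$. Moreover,
\begin{equation}
\label{eq:ell}
\ell(x,r)\le\log\vartheta_r(x)\le\ell(x,r)+o(\|r\|),
\qquad\ell(x,v)\le\sum_iv_i\log x_i .
\end{equation}

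\begin{lemma}
\label{lem:convex}
Let $x,x'\in P$, $s\in(0,1)$ and $v\in B$. There is $y\in P$ with
\[
\vartheta_p(y)\le\vartheta_p(x)^{1-s}\vartheta_p(x')^{s}\ \text{ for all }p,
\qquad\ell(y,v)\ge(1-s)\ell(x,v)+s\,\ell(x',v).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the linear functional with
$\psi(\vartheta_p)=\vartheta_p(x)^{1-s}\vartheta_p(x')^s$. Let $\bar\ell$ be the
right-hand side of the second inequality. Since the structure constants are
non-negative, H\"older's inequality gives
$\psi(\vartheta_p\vartheta_q)\le\psi(\vartheta_p)\psi(\vartheta_q)$. Hence
$\psi(fg)\le\psi(f)\psi(g)$ on $R_+$. The points satisfying the first family of
inequalities form a compact set. By semicontinuity and homogeneity we may thus
assume $v\in B(\ZZ)$.

Fix $N\ge1$, and put $g=\vartheta_{Nv}$ and
$\rho=\lim_j\psi(g^j)^{1/j}=\inf_j\psi(g^j)^{1/j}$. From
$g^j\succeq\vartheta_{jNv}$ we get $\rho\ge e^{N\bar\ell}$. For $c>\rho$ define
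\[
\lambda_c(f)=\sum_{j\ge0}\psi(fg^j)\,c^{-j}.
\]
The elements $1$ and $\psi(\vartheta_p)-\vartheta_p$ are $\lambda_c$-positive.
Moreover $\lambda_c((c-g)f)=c\,\psi(f)$, while $\lambda_c(1)\to\infty$ as
$c\to\rho$. So $g-\rho$ is $\lambda$-positive for any limit point $\lambda$ of
$\lambda_c/\lambda_c(1)$. Lemma~\ref{lem:perron} gives $y_N\in P$ satisfying the
first family of inequalities and $\vartheta_{Nv}(y_N)\ge e^{N\bar\ell}$.

If $M$ divides $N$, then \eqref{eq:super} implies
$\vartheta_{Mv}(y_N)\ge e^{M\bar\ell}$. Any limit point $y$ of the sequence
$y_{j!}$ is as required.
\end{proof}

\subsection{The section}
Fix a potential $W$. From now on we define
\[
E_v(x)=W(x)-\ell(x,v),\qquad\Psi(v)=\min_{x\in P}E_v(x).
\]
The minimum exists because $E_v$ is lower semicontinuous and $\ell$ grows only
logarithmically in $x$. Proposition~\ref{prop:entropy} will show that $\Psi$ agrees
with \eqref{eq:entropy}.

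\begin{proposition}
\label{prop:section}
The minimum is attained at a unique point $\sigma(v)$, which is given by
\eqref{eq:sigma}. Both $\Psi$ and $\sigma$ depend continuously on $v$ and on the
coefficients of $W$. The map $\sigma:B\to P$ is surjective.
\end{proposition}

\begin{proof}
Let $x'$ be a minimizer and $x\in P$. Apply Lemma~\ref{lem:convex} with
$s=\frac12$. The inequality $E_v(y)\ge\Psi(v)$ yields
\begin{equation}
\label{eq:quadratic}
\sum_{i\in I}a_i\Big(\sqrt{x_i}-\sqrt{x'_i}\Big)^2\le E_v(x)-\Psi(v).
\end{equation}
This proves uniqueness. When $v$ and $W$ vary a little, the minimizers stay in a
compact set. On this set $E_v$ varies uniformly little, by \eqref{eq:lipschitz}.
So $\Psi$ is continuous, and by \eqref{eq:quadratic} so is $\sigma$. Now $\Psi(v)$ is
a minimum of affine functions of $a_i$ with slopes $x_i$, and the minimizer is
continuous in $a_i$. This gives \eqref{eq:sigma}.

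Put $c_k(r)=[\vartheta_r]e^{kW}$. For $x\in P$ we have
\begin{equation}
\label{eq:expand}
e^{kW(x)}=\sum_rc_k(r)\,\vartheta_r(x),
\end{equation}
with non-negative terms. Taking $x=\sigma(r/k)$ and using \eqref{eq:ell}, we find
\begin{equation}
\label{eq:upper}
c_k(r)\le e^{k\Psi(r/k)} .
\end{equation}

Now fix $x\in P$. For large $C$, the powers $W^j$ with $j\le Ck$ account for at
least half of \eqref{eq:expand}. They involve only $O(k^n)$ points $r$, all with
$\|r\|=O(k)$. One of these points, $r_k$, therefore satisfies
$c_k(r_k)\vartheta_{r_k}(x)\ge e^{kW(x)-o(k)}$. Let $v$ be a limit point of
$r_k/k$. Then \eqref{eq:ell} and \eqref{eq:upper} give
$\Psi(v)+\ell(x,v)\ge W(x)$, so $x=\sigma(v)$.
\end{proof}

\subsection{Growth of the structure constants}

\begin{proposition}
\label{prop:entropy}
For rational $v$, the limit \eqref{eq:entropy} exists and equals $\min_PE_v$.
\end{proposition}

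\begin{proof}
Let $k$ and $N$ range over the positive integers that make $v$ integral. By
\eqref{eq:super} the sequence $c_k(kv)$ is positive and supermultiplicative. So
$S=\lim_k\frac1k\log c_k(kv)$ exists, and $S\le\Psi(v)$ by \eqref{eq:upper}.

The numbers $b(j,k)=[\vartheta_{kv}]W^j$ are also supermultiplicative. For
$M\ge1$ we get
\[
c_{Mk}(Mkv)\ge b(j,k)^M\,\frac{(Mk)^{Mj}}{(Mj)!}.
\]
By Stirling's formula, the points $\big(j/k,\frac1k\log b(j,k)\big)$ with
$b(j,k)>0$ lie on or below the graph of the convex function
$\alpha\mapsto S+\alpha\log\alpha-\alpha$. By supermultiplicativity, so does their
convex hull. Some of these points have $j>0$; for $v=0$ this uses
Lemma~\ref{lem:closed}(1). Hence the hull lies below a tangent line
$\alpha\mapsto S+\alpha\log w-w$ with $w>0$. That is,
\[
b(j,k)\le w^je^{k(S-w)} .
\]

Take $w'>w$ and $u<w-S$. Every $f\in R_+$ is dominated by a polynomial in $W$, so
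\[
\lambda(f)=\sum_{j,k}[\vartheta_{kv}](fW^j)\,(w')^{-j}e^{ku}
\]
converges on $R$. The elements $1$ and $w'-W$ are $\lambda$-positive, and hence so
are the $w'/a_i-\vartheta_i$. By \eqref{eq:super}, each $\vartheta_{Nv}-e^{Nu}$ is
$\lambda$-positive as well. Lemma~\ref{lem:perron} gives $x\in P$ with $W(x)\le w'$
and $\ell(x,v)\ge u$. Thus $\Psi(v)\le w'-u$, and in the limit $\Psi(v)\le S$.
\end{proof}


\section{The positive real locus is a cycle}
\label{sec:cycle}

\subsection{Real charts from broken lines}
Fix a maximal cone $\tau$ and a general $v\in\tau$. Let $u$ be a linear function
on $\tau$. If all series $\Theta_v(\vartheta_p)$ converge at $z^m=e^{u(m)}$, their
sums define a point $\chi(u)\in P$. Since $z^p$ occurs in $\Theta_v(\vartheta_p)$ for
$p\in\tau$,
\begin{equation}
\label{eq:chartlength}
\ell(\chi(u),\,\cdot\,)\ge u\quad\text{on }\tau .
\end{equation}
For $x\in P$ let $\partial(x)$ be the set of linear functions
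$u\le\ell(x,\,\cdot\,)$ on $\tau$ with equality at $v$. This set is non-empty,
compact and convex.

\begin{lemma}
\label{lem:chart}
If $u\in\partial(x)$, then $\chi(u)$ is defined and
$\vartheta_p(\chi(u))\le\vartheta_p(x)$ for all $p$. If $x=\sigma(v)$, then
$\chi(u)=x$.
\end{lemma}

\begin{proof}
Fix $p$, a finite set $M\subset\Lambda$ and $\varepsilon>0$. The function
$\gamma(r)=\log\vartheta_r(x)-u(r)$ is non-negative on $\tau\cap\Lambda$. Let $r_k$ be
a lattice point at bounded distance from $kv$. Then $\gamma(r_k)=o(k)$ by
\eqref{eq:ell}. Let $r$ minimize $\gamma(r)+\varepsilon\|r-r_k\|$. Then
$\|r-r_k\|=o(k)$, and for large $k$,
\[
\gamma(r+m)\ge\gamma(r)-\varepsilon\|m\|\qquad(m\in M).
\]
For large $k$, the points $r+m$ also lie in a conical neighborhood of $v$ on which
the coefficients $n_m=[z^m]\Theta_v(\vartheta_p)$, $m\in M$, are constant. So
\eqref{eq:extract} gives
$\vartheta_p\vartheta_r\succeq\sum_{m\in M}n_m\vartheta_{r+m}$. Evaluating at $x$ and
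dividing by $\vartheta_r(x)$, we find
\[
\vartheta_p(x)\ge\sum_{m\in M}n_m\,e^{u(m)-\varepsilon\|m\|}.
\]
Letting $\varepsilon\to0$ and enlarging $M$ proves the first statement. Together
with \eqref{eq:chartlength} it gives $E_v(\chi(u))\le E_v(x)$. This proves the
second.
\end{proof}

Let $K_\tau$ be the open convex cone of linear functions $F|_\tau$, where $F$ runs
through the ample real divisors supported on $D$. Let $u\in\partial(x)$. Replacing
$u$ by $u+F$ multiplies the term of class $A$ in $\Theta_v(\vartheta_p)$ by
$e^{F(p)-F\cdot A}$. Hence $\chi$ is defined and real analytic on $u+K_\tau$, and
\begin{equation}
\label{eq:stretch}
\vartheta_p\big(\chi(u+F)\big)\le e^{F(p)}\vartheta_p(x),
\qquad\lim_{s\to0^+}\chi(u+sH)=\chi(u).
\end{equation}
For any linear function $b$ on $\tau$ we have $b-H\log t\in u+K_\tau$ when $t>0$ is
small. After rescaling to $X_t$, only the terms with $A=0$ survive as $t\to0$. So
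\begin{equation}
\label{eq:limit}
\chi(b-H\log t)\in X_t\quad\text{converges to}\quad
\sum_{e_i\in\tau}e^{b(e_i)}e_i\in\Int\tau\subset X_0 .
\end{equation}

\begin{lemma}
\label{lem:injective}
If $u$ is an extreme point of $\partial(x)$, then $\chi$ is injective on
$u+K_\tau$.
\end{lemma}

\begin{proof}
For $c\in K_\tau$, \eqref{eq:chartlength} and \eqref{eq:stretch} give
\[
u+c\le\ell(\chi(u+c),\,\cdot\,)\le\ell(x,\,\cdot\,)+c\quad\text{on }\tau .
\]
If $\chi(u+c)=\chi(u+c')$, then both functions $u\pm(c-c')$ are bounded above by
$\ell(x,\,\cdot\,)$. Their average attains this bound at $v$, so both lie in
$\partial(x)$. As $u$ is extreme, $c=c'$.
\end{proof}

\subsection{The degree of the section}
The family $\shX\to\AA^1$ is smooth along $\Int\tau\subset X_0(\RR)$. So the part
with $t>0$ of a suitable neighborhood of $\Int\tau$ in $\shX(\RR)$ is connected.
Undoing the rescaling maps it into one connected component $\shC_\tau$ of
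$X^\sm(\RR)$. We orient $X^\sm(\RR)$ by $\Omega$.

A proper map $B\to X(\RR)$ pushes forward the Borel--Moore fundamental class of
$B$. It therefore has a degree over each component of the manifold
$X^\sm(\RR)$. If this degree is non-zero, the component lies in the image.

\begin{proposition}
\label{prop:degree}
The map $\sigma$ is proper and has degree one over each $\shC_\tau$. In particular
$\shC_\tau\subseteq P$.
\end{proposition}

\begin{proof}
Let $M\ge1$. By \eqref{eq:chartlength} there is a point $x^*=\chi(u+sH)$ with
$\ell(x^*,v)\ge(1+\log M)\|v\|$ for all $v\in\tau$. If $v\in\tau$ and
$\|\sigma(v)\|\le M$, then \eqref{eq:ell} gives
\begin{equation}
\label{eq:proper}
-\|v\|\log M\le\Psi(v)\le W(x^*)-(1+\log M)\|v\| .
\end{equation}
Thus $\|v\|\le W(x^*)$. So $\sigma$ is proper, and uniformly so along a segment of
potentials. Its degree is therefore independent of $W$.

We compute the degree for $W_t=\sum t^{h_i}\vartheta_i$ with small $t>0$. Work in
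the coordinates $y_i$ of $X_t$, so that $W_t=\sum y_i$, and denote the section by
$\sigma_t$. Add $|v|\log t$ to $\ell(\,\cdot\,,v)$. This does not change the
minimizers. Now \eqref{eq:ell} reads
\[
E_v(y)\ge E^0_v(y):=\sum_{i\in I}(y_i-v_i\log y_i).
\]
The function $E^0_v$ has its unique minimum on $\RR_{\ge0}^I$ at $y=v$.

Let $t_j\to0$ and let $v_j\to v$ in a maximal cone $\tau$. For any $b$, the point
in \eqref{eq:limit} has length function at least $b$ on $\tau$. Comparing with
this point gives
\[
\limsup_j E^0_{v_j}\big(\sigma_{t_j}(v_j)\big)
\le\sum_{e_i\in\tau}e^{b(e_i)}-b(v).
\]
The infimum of the right-hand side over $b$ is $\min E^0_v$. Hence
$\sigma_{t_j}(v_j)\to v$. In other words, $\sigma_t$ converges to the inclusion
$B\subset\RR^I$, uniformly on compact sets.

Next take for $x^*$ the point in \eqref{eq:limit} with $b(e_i)=1+\log M$. Then
$W_t(x^*)$ stays bounded as $t\to0$. So \eqref{eq:proper} shows that preimages of
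bounded sets under $\sigma_t$ are bounded uniformly in small $t$.

Near a point $y^0\in\Int\tau$, the manifold $X_t(\RR)$ is a graph over a ball in
$\tau$. By what we just proved, the preimage of the point of this graph over $y^0$
lies close to $y^0$. Near $y^0$, the projection of $\sigma_t$ to $\tau$ is uniformly
close to the identity. The degree is therefore one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first show that $P$ is the union of the closures of the $\shC_\tau$. One
inclusion is Proposition~\ref{prop:degree}. For the other, recall that $\sigma$ is
continuous and surjective. So it suffices to prove
$\sigma(v)\in\overline{\shC_\tau}$ for general $v\in\tau$.

Choose an extreme point $u$ of $\partial(\sigma(v))$. By Lemma~\ref{lem:injective},
the real analytic map $\chi:u+K_\tau\to X(\RR)$ is injective. Since $X$ is normal,
its real singular locus has dimension at most $n-2$. By injectivity, so does the
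preimage of that locus in $u+K_\tau$. The complement of the preimage is thus
connected and dense, and it maps into a single component of $X^\sm(\RR)$. By
\eqref{eq:limit} this component is $\shC_\tau$. Lemma~\ref{lem:chart} and
\eqref{eq:stretch} now give $\sigma(v)=\chi(u)\in\overline{\shC_\tau}$.

Next let $\tau,\tau'$ share a facet. At an interior point of this facet, $X_0$ has
normal crossings with two branches. The Morse lemma with parameters gives real
analytic coordinates in which
\[
\shX=\{\xi\eta=g(\zeta,t)\},\qquad g(\zeta,0)=0 .
\]
Here $\Int\tau$ and $\Int\tau'$ are the parts of $X_0$ with $\xi>0$ and $\eta>0$.
Since $X_t$ is normal for $t\ne0$, we can fix $\zeta$ with $g(\zeta,t)\ne0$ for
all small $t>0$. The branch $\xi>0$ of the hyperbola $\xi\eta=g(\zeta,t)$ consists
of smooth points of $X_t$ and lies in $\shC_\tau$. Its other end approaches the
positive or the negative $\eta$-axis as $t\to0$. As $\shC_\tau\subseteq P$, it must be
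the positive one. Hence $\shC_\tau=\shC_{\tau'}$. Since $B$ is connected in
codimension one, all $\shC_\tau$ equal one component $\shC$.

Thus $P=\overline\shC$ is semialgebraic. It is a cycle because $\shC$ is oriented
and $P\setminus\shC$ has dimension at most $n-2$. Since $X$ has rational
singularities, $\Omega$ pulls back to a regular form on a resolution defined over
$\RR$. So $\Omega$ is locally integrable on $P$. This proves (1). Part (2) follows
from Propositions~\ref{prop:section}, \ref{prop:entropy} and~\ref{prop:degree}.
\qed


\section{Period integrals over the positive real cycle}
\label{sec:period}

In this section $X$ is smooth along $P$. By Theorem~\ref{thm:main}, $P$ is then a
connected real analytic manifold without boundary. Put $x^0=\sigma(0)$ and
$T=W(x^0)=\min_PW$. Let $\maxid\subset R$ be the ideal of $x^0$.

\subsection{The positive real Lefschetz thimble}

\begin{proposition}
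\label{prop:thimble}
The only critical point of $W|_P$ is $x^0$, and it is non-degenerate. Hence $P$
is diffeomorphic to $\RR^n$, and for $w>T$ the set $P\cap\{W\le w\}$ is a closed
disc with boundary in $W^{-1}(w)$.
\end{proposition}

\begin{proof}
Non-degeneracy is \eqref{eq:quadratic} for $v=0$. Let $x\in P\setminus\{x^0\}$ and
write $x=\sigma(v)$. Let $y_s$ be the point given by Lemma~\ref{lem:convex} for
$x$, $x^0$, $s$ and $v$. Then
\[
\vartheta_p(y_s)-\vartheta_p(x)\le s\big(\vartheta_p(x^0)-\vartheta_p(x)\big),
\qquad W(y_s)-W(x)\le-s\big(W(x)-T\big).
\]
Since $x$ minimizes $E_v$, we also have
\[
W(y_s)-W(x)\ge\ell(y_s,v)-\ell(x,v)\ge s\big(\ell(x^0,v)-\ell(x,v)\big).
\]
So each summand of $W(y_s)-W(x)$ is bounded above by $O(s)$, and the sum is
bounded below by $O(s)$. It follows that $\|y_s-x\|=O(s)$. As $W$ drops linearly
in $s$, the point $x$ is not critical. The last statement is Morse theory for
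the proper function $W|_P$.
\end{proof}

The volume of $P\cap\{W\le w\}$ grows at most polynomially in $w$, because $P$ and
$\Omega$ are semialgebraic. So $\Pi(k)$ converges for $k<0$.

\subsection{Main computation: Comparison of the two periods}
For real $k\neq0$ and $f\in R$ define
\[
\lambda_k(f)=
\begin{cases}
e^{-kT}\,\Tr\big(fe^{kW}\big),&k>0,\\[.5ex]
e^{-kT}\displaystyle\int_Pfe^{kW}\,\Omega,&k<0 .
\end{cases}
\]

\begin{lemma}
\label{lem:concentration}
For $f\in\maxid^M$ we have $\lambda_k(f)=O(|k|^{-M/2})$ as $k\to\pm\infty$.
\end{lemma}

\begin{proof}
For $k<0$ this is Laplace's method. Let $k>0$, and let $y\in\CC^I$ with
$|y_i|\le\sqrt k$. Replace the coefficients of $kW+\sum y_i\vartheta_i$ by their
absolute values and call the result $W'$. By positivity,
\[
\Big|\Tr\exp\Big(kW+\sum y_i\vartheta_i\Big)\Big|\le\Tr e^{W'}\le e^{W'(x^0)} .
\]
Now $|ka_i+y_i|=ka_i+\operatorname{Re}y_i+O(1)$. Hence the entire function
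\[
y\longmapsto\lambda_k\Big(\exp\sum y_i(\vartheta_i-x^0_i)\Big)
\]
is bounded on the polydisc of radius $\sqrt k$, uniformly in $k$. Cauchy's
estimates give the claim for monomials in the $\vartheta_i-x_i^0$. Those of degree
at least $M$ span $\maxid^M$.
\end{proof}

\begin{lemma}
\label{lem:lower}
There are a constant $C$ and a sequence $k\to+\infty$ along which
$\lambda_k(1)\ge k^{-C}$.
\end{lemma}

\begin{proof}
The series $\Theta_v(\vartheta_p)$ converge absolutely on the compact torus
$|z^m|=t^{-H(m)}$ for small $t>0$. As in \eqref{eq:limit}, the rescaled image of this
torus tends to a compact subset of the smooth locus of $X_0$. We obtain a cycle
$\gamma$ in $X^\sm(\CC)$ with $\Tr f=(2\pi i)^{-n}\int_\gamma f\,\Omega$. For large
$w$,
\[
\widehat G(w):=\sum_{j\ge0}\frac{\Tr(W^j)}{w^{j+1}}
=\frac1{(2\pi i)^n}\int_\gamma\frac{\Omega}{w-W}.
\]
Thus $\widehat G$ is a period of the family $X^\sm\setminus W^{-1}(w)$. It satisfies a
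linear differential equation with regular singularities \cite{De}.

By Proposition~\ref{prop:entropy} with $v=0$, the series converges for $|w|>T$ and
diverges for $|w|<T$. Its coefficients are non-negative, so $\widehat G$ is singular
at $T$ by Pringsheim's theorem. The singularity being regular, some derivative of
$\widehat G$ is unbounded as $w$ decreases to $T$. On the other hand,
\[
\widehat G(w)=\int_0^\infty e^{-k(w-T)}\lambda_k(1)\,dk .
\]
So the positive function $\lambda_k(1)$ cannot decay faster than every power of
$k$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:period}.}
The geometric statements are Proposition~\ref{prop:thimble}. Consider vector
fields of the form $\xi=\{g_1,\ldots,g_{n-1},\,\cdot\,\}$ with $g_\alpha\in R$. For
both signs of $k$,
\begin{equation}
\label{eq:parts}
\lambda_k(\xi f)+k\,\lambda_k(f\cdot\xi W)=0 .
\end{equation}
For $k>0$ this holds because brackets have trace zero. For $k<0$ it is Stokes'
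theorem, and here we use that $P$ has no boundary.

These vector fields span the tangent space at $x^0$. Since $x^0$ is a
non-degenerate critical point, any $f\in R$ can be written for given $M$ as
\[
f=f(x^0)+\sum_\alpha f_\alpha\cdot\xi_\alpha W+f',\qquad f'\in\maxid^{2M}.
\]
By \eqref{eq:parts} and Lemma~\ref{lem:concentration},
\[
\lambda_k(f)=f(x^0)\lambda_k(1)
-k^{-1}\lambda_k\Big(\sum_\alpha\xi_\alpha f_\alpha\Big)+O(|k|^{-M}).
\]
After $M$ iterations, $\lambda_k(f)$ equals $\lambda_k(1)$ times a polynomial in
$k^{-1}$, up to $O(|k|^{-M})$. The polynomial is the same for both signs of $k$.

Let $L$ annihilate $G$. Write $Le^{kw}=\sum_{j\le d}k^jq_j(w)e^{kw}$ with
polynomials $q_j$. For each $M$ we obtain a Laurent polynomial $\beta_M$ with
\begin{equation}
\label{eq:compare}
\sum_jk^j\lambda_k\big(q_j(W)\big)=\beta_M(k)\,\lambda_k(1)+O(|k|^{d-M}).
\end{equation}
For $k>0$ the left-hand side is $e^{-kT}LG(k)=0$. By Lemma~\ref{lem:lower},
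$\beta_M$ then has degree at most $C+d-M$. For $k<0$ the left-hand side is
$e^{-kT}L\Pi(k)$. As $M$ is arbitrary, this function decays faster than every
power of $|k|$.

It remains to pass from rapid decay to vanishing. Let $\mu$ be the push-forward
of $\Omega|_P$ under $W$. Then $L\Pi(k)$ is the pairing of $e^{kw}$ with the
distribution $\nu=\sum_j(-\partial_w)^j(q_j\mu)$. By the Morse lemma, the density
of $\mu$ near $T$ is $(w-T)_+^{n/2-1}$ times a convergent power series. So near $T$,
\[
\nu=\sum_{j\ge-d}b_j\,\frac{(w-T)_+^{n/2+j-1}}{\Gamma(n/2+j)},
\]
where the terms with $n/2+j\le0$ are defined by analytic continuation. Watson's
lemma gives $e^{-kT}L\Pi(k)\sim\sum_jb_j|k|^{-n/2-j}$. Hence all $b_j$ vanish, and
$\nu=0$ near $T$. Over $(T,\infty)$ the map $W|_P$ is a proper real analytic
submersion, so $\nu$ is real analytic there. Therefore $\nu=0$ and $L\Pi=0$.
\qed

\subsection{Corollary: The real period of the mirror of a Fano manifold}
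\label{subsec:fano}
Let $J_Y(\,\cdot\,,z)$ denote Givental's small $J$-function.

\begin{corollary}
\label{cor:fano}
Let $Y$ be a Fano manifold and $D$ a simple normal crossings anticanonical divisor
with connected intersections and a zero-dimensional stratum. Take $\omega=0$ and
$W=\sum\vartheta_i$. If $X$ is smooth along $P$, there is a class
$\mathsf A\in H^*(Y,\CC)$ such that
\[
\int_Pe^{-sW}\,\Omega=\int_Y\mathsf A\cup J_Y\big(c_1(Y)\log s,-1\big)
\qquad\text{for all }s>0 .
\]
\end{corollary}

\begin{proof}
The components of $J_Y(c_1(Y)\log s,-1)$ span the solution space of the scalar
quantum differential equation. It has polynomial coefficients because $Y$ is
Fano. The component in $H^0(Y)$ is the quantum period evaluated at $-s$. By (M2)
and the results of Mandel and Johnston \cite{Ma19,Jo22,Jo25}, the quantum period
is $G$. Theorem~\ref{thm:period} now shows that $\Pi(-s)$ lies in the solution
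space.
\end{proof}

\begin{remark}
The class $\mathsf A$ takes the place of the logarithmic terms and the constant
$c$ in \cite[Thm.\,1.1]{vGRS}. The Gamma conjecture \cite{AGIS,Ir} predicts that one
can take $\mathsf A=\widehat\Gamma_Y$. Theorem~\ref{thm:main} supplies the cycle
needed to pose this question for pairs without a toric model.
\end{remark}


\end{document}
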